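# Weak Basis Zeros of Lepton Mass Matrices for Three and More Generations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which texture zeros of the charged lepton and Majorana neutrino mass matrices, $m_\ell$ and $m_\nu$, can always be created by a weak basis transformation. For $n$ generations and Hermitian $m_\ell$, we give an algebraic existence criterion that allows diagonal zeros in $m_\ell$. We construct weak bases with $n(n-1)/2$ zeros, of which any number up to $n-1$ may lie on that diagonal. This total is shown to be maximal whenever the phases of $m_\ell$ are factorisable, although parameter counting allows more. For three generations we solve the problem completely. Exactly 179 of the 220 three-zero textures are weak basis choices and no four-zero texture is, and the list is unchanged if the charged lepton masses are fixed at their measured values. We also classify the three-generation textures with non-Hermitian $m_\ell$.

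## 1 Introduction

Texture zeros are a common way of reducing the number of parameters in the lepton mass matrices [1]. Before confronting an Ansatz with data, one should know whether it restricts anything, since some zeros can be produced in arbitrary mass matrices by a weak basis (WB) transformation. In the quark sector this happens for the nearest neighbour interaction (NNI) form [2], for certain Hermitian three-zero textures [3] and for many non-Hermitian nine-zero textures [4].

For leptons the question was addressed by Branco, Emmanuel-Costa, González Felipe and Serôdio [5]. They concluded that, with $m_\ell$ Hermitian, one can arrange

$$(m_\ell)_{11}=(m_\nu)_{11}=0\quad\text{and either}\quad (m_\nu)_{13}=0\ \text{ or }\ (m_\ell)_{13}=0, \tag{1}$$

and that a further zero has physical implications. Their construction requires a triangle inequality, whose solvability is illustrated by an example. Their exclusion of a fourth zero counts the eleven parameters of one texture against the twelve observables. This count does not decide textures such as Eq. (1) with $(m_\ell)_{22}=0$ added, or their parallel class III, which have twelve parameters.

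Later surveys have been mainly numerical. Ludl and Grimus [6] used permutations and triangular decompositions to reduce the Majorana textures with general $m_\ell$ to 298 classes. Cebola, Emmanuel-Costa and González Felipe [7] fitted parallel and NNI textures. On the mathematical side, An and Đoković [8] gave a topological criterion for a zero pattern to be always reachable. It requires all rephasing-invariant entries to be free, so it does not apply to diagonal zeros of a Hermitian matrix.

In this paper we extend their method to such zeros, using the freedom in the signs of the charged lepton masses. In section 2 we prove the resulting criterion and generalise both forms of Eq. (1) to $n$ generations. In section 3 we derive an upper bound that goes beyond parameter counting and is sharp for factorisable Ansätze. Section 4 contains the complete three-generation classification, and section 5 our conclusions.

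## 2 Creating texture zeros for $n$ generations

In the flavour basis the mass matrices are $D=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, with $\lambda_k\ge0$, and a complex symmetric matrix $S$. In a general WB,

$$m_\ell=W^\dagger D\,W_R,\qquad m_\nu=W^TS\,W,$$

with $W$ and $W_R$ unitary. A *texture* is a set of entries required to vanish, the others being unrestricted. It is a *WB texture* if it can be reached for every $D$ and $S$. Until section 4.3 we require $m_\ell$ to be Hermitian. In a Hermitian or symmetric matrix, the entries $ij$ and $ji$ count as one.

The unitary groups are compact, so the pairs $(D,S)$ for which a texture can be reached form a closed set. It therefore suffices to construct the WB for generic masses, and we take $0<\lambda_1<\dots<\lambda_n$.

If $m_\ell$ is Hermitian, $Wm_\ell W^\dagger$ is a square root of $D^2$. It commutes with $D^2$ and is thus diagonal. In terms of the columns $w_i$ of $W$, the most general Hermitian WB is therefore

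$$(m_\ell)_{ij}=w_i^\dagger Hw_j,\qquad (m_\nu)_{ij}=w_i^TSw_j,\qquad H=\operatorname{diag}(\epsilon_k\lambda_k),\quad \epsilon_k=\pm1. \tag{2}$$

The zeros do not depend on the phases of the $w_i$. We call an orthonormal basis, taken up to these phases, a *frame*. The frames form the flag manifold, of real dimension $n(n-1)$.

### 2.1 Creating diagonal zeros in $m_\ell$

Fix $0\le d\le n-1$ and put $r=n-1-d$. We shall create $d$ diagonal zeros while retaining a full projective space $\mathbb{CP}^r$ of choices. The signs $\epsilon_k$ will vary over this space.

Let $L\subset\mathbb C^n$ consist of the vectors $y_k=q(\lambda_k)$, where $q$ is a complex polynomial of degree at most $r$. Then $\dim L=r+1$, and each non-zero $y\in L$ has at least $d+1$ non-zero components. For such a $y$, let $p_y$ be the real monic polynomial of degree $d$ satisfying

$$\sum_k\lambda_k^{2j+1}|y_k|^2\,p_y(\lambda_k^2)=0,\qquad j=0,\dots,d-1. \tag{3}$$

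This linear system for its coefficients has a positive definite Gram matrix. Hence $p_y$ is unique, continuous in $y$ and unchanged when $y$ is rescaled. Define

$$u_k=y_k\sqrt{|p_y(\lambda_k^2)|},\qquad \epsilon_k=\operatorname{sign}p_y(\lambda_k^2), \tag{4}$$

with $\operatorname{sign}0=+1$, and form $H$ with these signs.

**Lemma.**

(i) Each vector $H^ju$ is continuous in $y\neq0$ and is multiplied by $c$ under $y\to cy$.

(ii) The vectors $u,Hu,\dots,H^du$ are linearly independent.

(iii) If $w_1,\dots,w_d$ are obtained from $u,\dots,H^{d-1}u$ by the Gram–Schmidt process, then $w_i^\dagger Hw_i=0$ for $i\le d$.

*Proof.* A sign $\epsilon_k$ can jump only where $u_k=0$, which gives (i).

Eq. (3) says that $u^\dagger H^{2j+1}u=0$ for $j<d$. We have $u\ne0$, because $p_y$ has at most $d$ roots. The numbers $\epsilon_k\lambda_k|u_k|^2$ thus form a non-zero solution of $d$ Vandermonde equations with distinct nodes $\lambda_k^2$. At least $d+1$ of them must be non-zero. Since $H$ has distinct eigenvalues, (ii) follows.

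The same equations show that, for $a,a'<d$, the vectors $H^au$ and $H^{a'}u$ are orthogonal when $a+a'$ is odd. Therefore $w_i$ contains only powers $a\le i-1$ of a single parity. Then $w_i^\dagger Hw_i$ is a combination of odd moments of order at most $2d-1$, all of which vanish. ∎

For $d=n-1$ this construction gives the Fritzsch form [9], whose existence for all $n$ follows from the work of Holtz [10]. Here we need the continuous family left over when $d<n-1$.

### 2.2 Creating further zeros

We use the following standard facts [8, 11]. Let $x_i$ be the first Chern class of the dual of the line $\mathbb Cw_i$.

- A continuous function that acquires the phase $e^{i\sum k_i\theta_i}$ under $w_i\to e^{i\theta_i}w_i$ is a section of a line bundle with class $\sum k_ix_i$.
- Several sections have a common zero if the product of their classes is non-zero.
- The rational cohomology of the flag manifold is $\mathbb Q[x_1,\dots,x_n]/\mathcal I$, where $\mathcal I$ is generated by the symmetric polynomials without constant term.
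- A homogeneous polynomial $\chi$ of degree $n(n-1)/2$ lies outside $\mathcal I$ exactly when

$$[\chi]\equiv\sum_{\sigma\in S_n}\sigma\!\left(\frac{\chi}{\prod_{i<j}(x_i-x_j)}\right)\neq0. \tag{5}$$

Consider a texture with $(m_\ell)_{ii}=0$ for $i\le d$, a set $E$ of off-diagonal zeros $ij$ (with $i<j$) in $m_\ell$, and an arbitrary set $F$ of zeros in $m_\nu$. For $d=0$ put

$$\chi=\prod_{ij\in E}(x_i-x_j)\prod_{ij\in F}(x_i+x_j).$$

For $1\le d\le n-1$, suppose that every $ij\in E$ has $i\le d$, and that $E$ contains all $ij$ with $i\le d-1$ and $j\ge i+2$. For $d=1$ this allows any zeros in the first row. In this case put

$$\chi=x_1^d\prod_{ij\in E}(x_1-x_j)\prod_{ij\in F}(x_i+x_j). \tag{6}$$

**Theorem 1.** *If $\chi\notin\mathcal I$, the texture is a WB texture.*

*Proof.* For $d=0$ the entries in Eq. (2) are sections with the stated classes, up to sign. This case is the criterion of Ref. [8], and it holds for any fixed Hermitian $H$.

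For $d\geq 1$, let $X$ be the space of pairs formed by a point $[y]\in\mathbb P(L)=\mathbb{CP}^r$ and a frame with $w_1\propto u(y)$. It is the pull-back of the bundle of frames over $\mathbb{CP}^{n-1}$ under the map $[y]\mapsto[u(y)]$. By part (i) of the Lemma, this map pulls $x_1$ back to the generator of $H^2(\mathbb{CP}^r)$.

By the Leray–Hirsch theorem, the cohomology of the flag manifold is a free module over $\mathbb Q[x_1]/(x_1^n)$. The cohomology of $X$ is free over $\mathbb Q[x_1]/(x_1^{n-d})$, with the pulled-back basis. A polynomial $P$ therefore vanishes on $X$ exactly when $x_1^dP\in\mathcal I$.

On $X$, the functions

$$w_j^\dagger H^{\,i}w_1\quad(ij\in E),\qquad w_i^TSw_j\quad(ij\in F)$$

are continuous sections with classes $x_1-x_j$ and $x_i+x_j$. Since $\chi\notin\mathcal I$, they have a common zero.

At this zero, $H^aw_1\in\operatorname{span}(w_1,\dots,w_{a+1})$ for $a\le d-1$. By part (ii), $w_1,\dots,w_d$ are the Gram–Schmidt vectors up to phases, and part (iii) gives the diagonal zeros. For $ij\in E$, the vector $Hw_i$ is a combination of $Hw_1,\dots,H^iw_1$. All of these are orthogonal to $w_j$, so $(m_\ell)_{ij}=0$. ∎

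For example, the first form of Eq. (1) has $\chi=2x_1^2(x_1+x_3)$ and $[\chi]=-2$.

### 2.3 Weak bases with $n(n-1)/2$ zeros

Both forms of Eq. (1) extend to any number of generations.

**Theorem 2.** *For every $n\ge2$, the following are WB textures with $n(n-1)/2$ zeros.*

*(a) $(m_\ell)_{11}=0$, and $m_\nu$ is tridiagonal with $(m_\nu)_{ii}=0$ for $i\le n-2$.*

*(b) For any $0\le d\le n-1$: $m_\ell$ is tridiagonal with $(m_\ell)_{ii}=0$ for $i\le d$, and $(m_\nu)_{1j}=0$ for $j\le n-1-d$.*

*Proof.* Any $r$ continuous functions of $y$ that scale as $c^2$ under $y\to cy$ have a common zero, because $(2x_1)^r\neq0$ on $\mathbb{CP}^r$.

(a) Take $d=1$ and choose $y$ such that

$$u^TS(S^\dagger S)^ju=0,\qquad j=0,\dots,n-3.$$

The antilinear map $Av=(Sv)^*$ satisfies $(Av)^\dagger v'=v^TSv'$ and $A^2=S^\dagger S$. Thus $A^au\perp A^{a'}u$ whenever $a+a'$ is odd and at most $2n-5$.

Apply the Gram–Schmidt process to $u,Au,A^2u,\dots$ Since $Aw_i\in\operatorname{span}(w_1,\dots,w_{i+1})$, this makes $m_\nu$ tridiagonal, as in the usual reduction of complex symmetric matrices [12]. The parity argument of the Lemma gives $(m_\nu)_{ii}=0$ for $i\le n-2$, and $w_1\propto u$ gives $(m_\ell)_{11}=0$.

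If the process stopped with at most $n-2$ vectors, $m_\nu$ would have a decoupled tridiagonal block with zero diagonal. Such a block connects only even to odd indices, so it has a vanishing mass or a degenerate pair. This does not occur for generic $S$. We therefore obtain at least $n-1$ vectors, and they determine the frame.

(b) Choose $y$ such that $u^TSH^ju=0$ for $j=0,\dots,r-1$. Let $K$ be the span of all the vectors $H^ju$. In its Gram–Schmidt basis, $H|_K$ is tridiagonal with $d$ leading diagonal zeros. The restriction of $H$ to $K^\perp$ can be tridiagonalised with any prescribed last basis vector, by the Lanczos procedure run in reverse order.

If $\dim K\ge r$, any such completion has the required zeros. If $\dim K<r$, then $(Su)^*\in K^\perp$, and we choose $w_n$ so that $(Su)^*\in\mathbb Cw_n$. This gives $(m_\nu)_{1j}=0$ for all $j<n$. ∎

## 3 Factorisable Ansätze

### 3.1 The maximal number of zeros

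All sets considered in this subsection are semialgebraic, and we use the usual properties of their dimension [13]. A diagonal zero of $m_\ell$ is one real condition on the frame, while any other zero is two. A WB texture with $z$ zeros, $d$ of them on the diagonal of $m_\ell$, thus obeys

$$z\le \frac{n(n-1)}2+\frac d2. \tag{7}$$

This shows that no zero can be added to Theorem 2(a). In Theorem 2(b), however, it leaves room for $\lfloor d/2\rfloor$ more. We now show that this room cannot be used.

Associate with $m_\ell$ the graph on $n$ vertices whose edges are its free off-diagonal entries, and let $b$ be the number of independent cycles. Rephasing makes the entries on a spanning forest real and leaves $b$ phases. The texture of $m_\ell$ is *factorisable*, in the sense of Ref. [5], when $b=0$.

**Theorem 3.** *Every WB texture satisfies $z\le n(n-1)/2+b$. In particular, for factorisable $m_\ell$ with any given number $d\le n-1$ of diagonal zeros, the maximal number of WB zeros is exactly $n(n-1)/2$.*

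*Proof.* Let $N=n(n+1)/2$, and suppose that there are $z_\ell$ zeros in $m_\ell$ and $f$ in $m_\nu$. The rephased matrices $m_\ell$ form a real vector space of dimension $N-z_\ell+b$. Fix generic charged lepton masses. The matrices having these masses form a set of dimension at most

$$q=N-z_\ell+b-n.$$

Each of them determines $W$ up to the phases of its rows, through $m_\ell^2=W^\dagger D^2W$. Every admissible $W$ is therefore of the form $\Phi W_0\Phi'$, where $\Phi,\Phi'$ are diagonal phase matrices and $W_0$ lies in a semialgebraic set $Q$ with $\dim Q\le q$. We must show that $f\le q$, which means that the phases $\Phi$ cannot supply an extra zero. The argument is of the type used for logarithmic limit sets [14].

Take $S$ with independent entries $e^{t_1},\dots,e^{t_N}$, where $t\in\mathbb R^N$ is arbitrary. The entries $s_a$ of $\Phi S\Phi$ have the same moduli. The neutrino zeros read $B(W_0)s=0$, where $B$ is an $f\times N$ matrix of rank $f$.

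Choose the set $I$ of $f$ columns that maximises $|\det B_I|\prod_{a\in I}|s_a|$, and solve the equations as

$$s_a=\sum_{c\notin I}C_{ac}(W_0)\,s_c,\qquad a\in I.$$

By Cramer's rule and the choice of $I$, every term on the right has modulus at most $|s_a|$. At least one term, with index $c(a)$, has modulus at least $|s_a|/N$. The positive numbers $\xi_a=|C_{a\,c(a)}|$ thus satisfy

$$\left|\ln\xi_a-(t_a-t_{c(a)})\right|\le\ln N. \tag{8}$$

Suppose that $f>q$. For each of the finitely many choices of $I$ and $c(\cdot)$, the vectors $\xi(W_0)$ fill a subset of $\mathbb R^f$ of dimension less than $f$. They therefore satisfy a non-trivial polynomial equation $\sum_\alpha\gamma_\alpha\xi^\alpha=0$ that does not depend on $t$.

The two largest terms of a vanishing sum differ in modulus by at most a factor equal to the number of terms. By Eq. (8), for some pair of exponents $\alpha\ne\alpha'$, the linear form

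$$\sum_{a\in I}(\alpha_a-\alpha'_a)\,(t_a-t_{c(a)})$$

is then bounded by a constant independent of $t$. This form is not identically zero, because $c(a)\notin I$. Finitely many slabs of finite width would thus cover $\mathbb R^N$, which is impossible.

Hence $f\le q$, which is the stated bound. For $b=0$ it is attained by Theorem 2(b). ∎

### 3.2 Neutrino zeros in arbitrary positions

For some factorisable Ansätze only the number of neutrino zeros matters.

**Theorem 4.** *Let $n$ be an odd prime. Suppose that the graph of $m_\ell$ is a tree and that its diagonal is free. Then the texture is a WB texture if and only if $m_\nu$ has at most $n-1$ zeros, wherever they are placed.*

*Proof.* Necessity follows from Eq. (7). For sufficiency, let $|F|=n-1$ and $P=\prod_F(x_i+x_j)$. Orient the edges away from a root. Then $[\chi]=\pm\langle P\rangle$, where

$$\langle P\rangle=\sum_{\sigma\in S_n}\sigma\!\left(\frac{P}{\prod_{i\to j}(x_i-x_j)}\right).$$

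This is the divided symmetrisation of Postnikov [15], in the version for trees studied by Petrov [16]. The edge deletion and the count of orderings used below are standard in that theory. We apply them modulo $n$.

For any tree and any homogeneous integer polynomial, such a sum is an antisymmetric polynomial divided by the Vandermonde determinant. It is therefore an integer polynomial, and it vanishes if its degree would be negative.

Consider $(x_i-x_j)R$, where $ij$ is an edge and $R$ is a monomial of degree $n-2$. Cancelling the edge leaves two trees, with $k$ and $n-k$ vertices. The sum over $S_k\times S_{n-k}$ is a product of two such sums whose degrees add to zero, so it is an integer. The remaining sum multiplies it by $\binom nk$, which is divisible by $n$.

Since the tree is connected, $P-P(1,\dots,1)P_0$ is an integer combination of such terms, where $P_0=\prod_{i\to j}x_i$. Hence

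$$\langle P\rangle\equiv 2^{\,n-1}\langle P_0\rangle\pmod n.$$

The constant $\langle P_0\rangle$ can be evaluated in the limit $x_1\gg\dots\gg x_n>0$. It counts the orderings of the vertices in which each parent precedes its children. By the hook formula [17], this number is $n!/\prod_vh_v$, where $h_v$ is the size of the subtree rooted at $v$. The root has $h_v=n$, so $\langle P_0\rangle$ divides $(n-1)!$ and is prime to $n$. Thus $\langle P\rangle\ne0$ and Theorem 1 applies. ∎

## 4 Physical content of three-generation Ansätze

We now set $n=3$. The two matrices have twelve independent entries, so there are $\binom{12}{3}=220$ three-zero textures.

**Theorem 5.** *The WB textures are exactly the textures with at most two zeros and the 179 three-zero textures counted in Table 1. Moreover, for any fixed masses $0<m_e<m_\mu<m_\tau/4$, including the measured ones, every other texture excludes a non-empty open set of neutrino mass matrices.*

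| Zeros of $m_\ell$ | Copies | Number of zeros in $m_\nu$ | Excluded sets of neutrino zeros | WB textures |
|---|---|---|---|---|
| none | 1 | 3 | $\{11,22,33\}$, $\{ii,jj,ij\}$, $\{ii,ij,ik\}$ | 13 |
| 12 | 3 | 2 | none | 45 |
| 11 | 3 | 2 | $\{22,33\}$, $\{12,13\}$ | 39 |
| 11, 13 (class I) | 6 | 1 | none | 36 |
| 11, 23 (class II) | 3 | 1 | none | 18 |
| 11, 22 (class III) | 3 | 1 | all | 0 |
| 13, 23 (class IV) | 3 | 1 | $\{33\}$ | 15 |
| 12, 13, 23 | 1 | 0 | – | 1 |
| 11, 13, 23 | 6 | 0 | – | 6 |
| 11, 22, 13 | 6 | 0 | – | 6 |
| any other three | 7 | 0 | – | 0 |

*Table 1. The three-zero textures with Hermitian $m_\ell$. Copies are related by permutations of the generations, and the last column includes all copies. The indices $i,j,k$ are distinct. The classes are the zero patterns of Ref. [5].*

Every texture with at most two zeros is contained in one of the 179. It remains to verify the table and to exclude four zeros.

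### 4.1 Ansätze which are weak basis choices

Let $(a,b,c)$ be a permutation of $(1,2,3)$. Since $x_1+x_2+x_3\in\mathcal I$, the entries $(m_\nu)_{aa}$ and $(m_\nu)_{bc}$ have classes $2x_a$ and $-x_a$. We say that both carry the *label* $a$. Eq. (5) gives

$$[x_a^2x_b]=\operatorname{sign}(a,b,c),\qquad [x_a^3]=[x_1x_2x_3]=0. \tag{9}$$

We go through the possible zeros of $m_\ell$.

**No zero.** Twelve triples of neutrino zeros have a repeated label. For them $\chi\propto x_a^2x_b$ modulo $\mathcal I$, and Theorem 1 applies. The thirteenth is the diagonal (Takagi) form of $m_\nu$.

**Zero 12.** This is Theorem 4.

**Zero 11.** For neutrino zeros with labels $a,a'$ we have $\chi\propto x_1x_ax_{a'}$. By Eq. (9), Theorem 1 covers ten of the fifteen pairs. The pair $\{11,23\}$ is obtained from Eq. (1) by diagonalising the lower $2\times2$ block of $m_\nu$.

The pairs $\{12,22\}$ and $\{13,33\}$ are equivalent. They have $[\chi]=0$ and need a separate argument. Take $S$ non-singular and let $w_2$ run over the conic $w_2^TSw_2=0$, which is compact and connected. Put $w_3\propto(Sw_2)^*$ and let $w_1$ complete the frame. Then $(m_\nu)_{12}=(m_\nu)_{22}=0$ throughout, and $w_1$ is the tangent direction of the conic at $w_2$.

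At a maximum of $|W_{k2}|$ on the conic, the variation $w_2\to w_2+\zeta w_1+O(|\zeta|^2)$ with complex $\zeta$ shows that $W_{k1}=0$. Each of the three functions $t_k=m_k|W_{k1}|^2$, with $k=e,\mu,\tau$, thus vanishes somewhere.

Suppose that none of the functions $g_k=2t_k-(t_e+t_\mu+t_\tau)$ vanishes. Each is negative where $t_k=0$, so by connectedness each is negative everywhere. But $g_\mu=-g_\tau$ where $t_e=0$, a contradiction. Some $g_k$ therefore has a zero. Giving $m_k$ the sign opposite to the other two masses yields $(m_\ell)_{11}=0$ at that point.

**Zeros 11, 13.** For labels $a=1,2,3$ we find $[x_1(x_1-x_3)x_a]=1,\,1,\,-2$. Theorem 1 applies to all six neutrino entries.

**Zeros 11, 23.** Let $w_1^\dagger Hw_1=0$, and consider the Hermitian form $H$ on the plane $w_1^\perp$. Suppose that it had a double eigenvalue $\beta$. A vector of this plane orthogonal to $Hw_1$ would then be an eigenvector of $H$ with eigenvalue $\beta$, while $\operatorname{Tr}H=2\beta$. This requires $m_\tau=m_e+m_\mu$. For all other masses, $w_1$ and the signs determine the lines $w_2,w_3$ with $(m_\ell)_{23}=0$, up to their order.

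Now take $w_1\propto u(y)$ from Eq. (4), with $d=1$ and $[y]\in\mathbb{CP}^1$. Where a sign $\epsilon_k$ jumps we have $u_k=0$. There the two lines are, for either sign, the $k$th flavour axis and the line orthogonal to both that axis and $u$. The unordered pair of lines is therefore continuous on $\mathbb{CP}^1$. Since the sphere is simply connected, the pair can be ordered continuously.

The integrals $\kappa_a$ of $x_a$ over this sphere satisfy $\kappa_1=1$ and $\kappa_2+\kappa_3=-1$. Exchanging $w_2$ and $w_3$ if necessary, we can make any chosen $\kappa_a$ non-zero. A neutrino entry with label $a$ then vanishes somewhere on the sphere.

**Zeros 13, 23.** Take $w_3$ along a flavour axis. A rotation of $w_1,w_2$ can remove any one of the neutrino entries $11$ or $22$ (a quadratic equation), $13$ or $23$ (a linear equation), or $12$ (Takagi diagonalisation).

**Three zeros.** The set $\{12,13,23\}$ is the flavour basis. The sets $\{11,13,23\}$ and $\{11,22,13\}$ follow from Theorem 2(b), applied to a $2\times2$ block with $d=1$ and to the full matrix with $d=2$, respectively.

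### 4.2 Ansätze with physical content

Fix $0<m_e<m_\mu<m_\tau/4$. The reachable matrices $S$ form a closed set, so one counterexample for each texture suffices.

**Elementary cases.**

- The seven remaining three-zero patterns of $m_\ell$ make it singular or traceless.
- The excluded triples of neutrino zeros either make $m_\nu$ singular or remove its whole diagonal. The latter is impossible for $S$ of rank one.
- If $(m_\ell)_{13}=(m_\ell)_{23}=0$, then $w_3$ is a flavour axis, and $(m_\nu)_{33}\ne0$ for $S=\mathbb 1$.
- The neutrino zeros $\{22,33\}$ force $w_1$ to be a flavour axis when $S=\operatorname{diag}(1,0,0)$. So do the zeros $\{12,13\}$ when $S=\operatorname{diag}(1,2,3)$, since they make $w_1$ an eigenvector of $S^\dagger S$. In both cases $(m_\ell)_{11}\neq0$.

**Two diagonal zeros in $m_\ell$.** Parameter counting allows two neutrino zeros together with $(m_\ell)_{11}=(m_\ell)_{22}=0$. We show that not even one can always be created. Take

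$$S=vv^T,\qquad v^T=\left(0,\ \rho\sqrt{m_\mu},\ \sqrt{m_\tau}\right),\qquad \frac{m_e^{-2}-m_\mu^{-2}}{m_e^{-2}-m_\tau^{-2}}<\rho^2<1. \tag{10}$$

Any zero of $m_\nu$ requires $v^Tw_i=0$ for some $i$. With $t_k=m_k|W_{ki}|^2$, this implies $t_\tau=\rho^2t_\mu$. We fix the overall sign of $H$ by $\epsilon_\tau=+1$.

If $i=3$, then $(m_\ell)_{33}\le t_e+2t_\mu\le2m_\mu$. On the other hand,

$$(m_\ell)_{33}=\operatorname{Tr}H\ge m_\tau-m_\mu-m_e>2m_\mu,$$

a contradiction.

The cases $i=1$ and $i=2$ are equivalent, so let $i=1$. The condition $(m_\ell)_{11}=0$ becomes

$$\epsilon_et_e=-(\epsilon_\mu+\rho^2)\,t_\mu.$$

Since $w_1\neq0$, it forces $t_\mu>0$. As $\rho^2<1$, it also forces $\epsilon_e=-\epsilon_\mu$, so that $\det H<0$. Using $(m_\ell)_{22}=0$, we obtain

$$(m_\ell^{-1})_{11}=-\frac{|(m_\ell)_{23}|^2}{\det H}\ge0.$$

Direct evaluation gives instead

$$(m_\ell^{-1})_{11}=\sum_k\frac{\epsilon_kt_k}{m_k^2}=-t_\mu\left[\epsilon_\mu\left(m_e^{-2}-m_\mu^{-2}\right)+\rho^2\left(m_e^{-2}-m_\tau^{-2}\right)\right]<0,$$

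by Eq. (10). This contradiction completes Table 1.

**Four zeros.** Four zeros in $m_\ell$ make it singular or give two equal masses. If $m_\ell$ has two diagonal zeros, Eq. (10) excludes every neutrino zero.

In the remaining cases we use the fact that $f$ neutrino zeros can be created for every $S$ only if the admissible frames form a set of dimension at least $2f$.

- With no zero in $m_\ell$, the dimension is 6. With one zero it is at most 5.
- With the zeros $\{11,13\}$ or $\{11,23\}$, the vector $w_1$ lies on a hypersurface of $\mathbb{CP}^2$ and fixes the frame up to finitely many choices. The dimension is at most 3.
- With the zeros $\{13,23\}$, the dimension is 2.
- With $\{11,13,23\}$ or $\{12,13,23\}$, it is at most 1.

In each case the total number of zeros is at most three. This proves Theorem 5. ∎

### 4.3 Non-Hermitian Ansätze

We finally allow a general $W_R$ and count the nine entries of $m_\ell$ separately, as in Ref. [6]. A WB texture must allow $\det m_\ell\neq0$, so we may permute the columns to make the diagonal free. Up to relabelling of the generations, there are then sixteen sets of free off-diagonal entries, six of which have four or more elements.

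**Theorem 6.** *For general $m_\ell$, the WB textures are exactly those of Table 2.*

| Free off-diagonal entries of $m_\ell$ | Allowed zeros of $m_\nu$ |
|---|---|
| four or more; $\{12,13,23\}$; $\{12,21,31\}$ | at most two, or one of the 13 triples of Table 1 |
| $\{12,13\}$; $\{12,23\}$; $\{13,23\}$; $\{12,21,13\}$; $\{12,23,31\}$ | at most two, in any position |
| $\{12\}$; $\{12,21\}$ | at most one, different from 33 |
| none | none |

*Table 2. WB textures with general $m_\ell$, whose diagonal is taken to be free.*

*Proof.* For any $W$, choosing the columns of $W_R$ successively creates two zeros in one column of $m_\ell$ and one zero in another. The patterns in the first row therefore place no condition on $W$, and the first row of Table 1 applies.

In particular, $m_\ell$ can always be made upper triangular. Put $h=m_\ell m_\ell^\dagger=W^\dagger D^2W$. In triangular form, the entries $23$, $13$ and $12$ of $m_\ell$ vanish exactly when $h_{23}$, $h_{13}$ and $(h^{-1})_{12}$ vanish, respectively. The pattern $\{12,21,13\}$ implies $h_{23}=0$ and contains $\{12,13\}$ as a special case.

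Each of the first four patterns in the second row is thus equivalent to one off-diagonal zero of $h$ or $h^{-1}$. The proof of Theorem 4 makes no use of the signs, so it applies with $H=D^{\pm2}$ and gives any two neutrino zeros. The dimension count of section 4.2 excludes three.

The cyclic pattern $\{12,23,31\}$ contains $\{12,23\}$ as a special case, so it also allows any two neutrino zeros. It has a zero in every column. For $D=\operatorname{diag}(0,0,1)$ this forces $W_{\tau i}=0$ for some $i$, which leaves a set of frames of dimension 4. Three neutrino zeros are therefore excluded for this $D$, and by closedness also for some non-singular $D$.

The third row is equivalent to $h_{13}=h_{23}=0$, and the arguments given for class IV apply. In the last row the frame is fixed up to permutations. ∎

The NNI form becomes the pattern $\{12,23\}$ after permuting rows and columns. Hence an NNI charged lepton matrix combined with *any* two-zero Majorana matrix is a WB choice. Such an Ansatz has six zeros, yet it reproduces every possible set of lepton masses, mixing angles and phases.

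## 5 Summary and Conclusions

Letting the signs of the charged lepton masses vary over a continuous family of bases allows diagonal zeros of a Hermitian $m_\ell$ to be treated topologically. This gives a complete proof of the three-zero bases of Ref. [5] and extends them to bases with $n(n-1)/2$ zeros for $n$ generations. For factorisable $m_\ell$ this number is maximal, even where parameter counting would permit more.

For three generations, Tables 1 and 2 decide for every texture, Hermitian or not, whether it is only a choice of basis. A Hermitian $m_\ell$ of class I or II can always be accompanied by one neutrino zero in any position. One of class III cannot always be accompanied by any.

Two limitations should be noted. First, a texture outside the tables excludes some mass matrices, but we have not determined whether the excluded region overlaps the one allowed by oscillation data. Second, for $n\ge4$ we have not settled whether a non-factorisable Hermitian $m_\ell$ with at least two diagonal zeros can lead to more than $n(n-1)/2$ WB zeros. By Eq. (7) and Theorem 3, the excess is at most $\min(b,\lfloor d/2\rfloor)$.
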